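# Optimal room-temperature quantum yield of plasmonic resonances engineered by an arbitrary passive photonic environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohmic absorption limits the quantum yield of emitters coupled to plasmonic antennas. A cavity at a chiral exceptional point (CEP) has been predicted to enhance the local density of states (LDOS) of such a system up to eightfold and to give near-unity yield at room temperature. Here we treat all passive photonic environments at once, including exceptional points of any order, delay lines and continua. For an emitter of linewidth $\Gamma$, a plasmon of linewidth $\kappa_a$ and a total plasmon-photon coupling $G$, we prove that the effective outcoupling rate of the plasmon never exceeds $4G^2(1/\Gamma+1/\kappa_a)$. This holds at every coupling strength and detuning, and the coefficient is the best possible. For a dephasing-broadened emitter and $\kappa_a\gg\Gamma$, the optimal suppression of absorption is $1+C$, with $C=4G^2/\kappa_a\Gamma$. One cavity and a detuned antenna approach this value, whereas a resonant antenna gives only about $\sqrt C/2$ at large $C$, whatever its environment. We also show that the LDOS enhancement at a CEP has no eightfold ceiling, and that the reported near-unity yield comes from an omitted interference term.

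## I. Introduction

Plasmonic antennas confine light tightly enough to dominate the decay of a quantum emitter (QE) at room temperature, but much of the energy ends up as heat. Coupling the antenna to a dielectric cavity opens a competing channel. Such hybrids offer tunable Purcell enhancement [1], Fano suppression of absorption [2] and reduced quenching at large detuning [3]. Exceptional points provide further control of the LDOS [4]. Lu, Jiang and Liu [5] combined these ideas in a whispering-gallery cavity at a CEP. They reported a maximal LDOS enhancement of eight over the ordinary hybrid, and a room-temperature yield of up to 0.992. They left the optimization of the structure open.

The available results do not say how far such an optimization can go. Studies of dephased emitters evaluate particular architectures: one cavity [6], an antenna on a waveguide [7], cascaded cavities [8], or an antenna inside a cavity [9]. The internal-cooperativity bound of Goto *et al.* [10] treats the outcoupling rate as a free parameter, and tends to one when the intrinsic decay of the QE is slow. Bandwidth-dependent limits on the LDOS [11] constrain the total emission rate rather than its division between light and heat.

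In this work we bound the outcoupling rate itself, for every passive environment with a given total coupling. We show that the bound is essentially attained, and that a resonant antenna, as used for the yield in Refs. [5,9], cannot attain it at large cooperativity. Detuned hybrids are known [1,3]. The new results are the universal limit, the optimality of the detuned design, and the separate limit for resonant designs.

Section II sets up the model, and Sec. III revisits the CEP cavity. Section IV gives the main bound, and Sec. V determines which designs reach it. Section VI evaluates the formulas for realistic parameters, and Sec. VII concludes. The proofs are in the appendices.

## II. Model and theory

A two-level QE has population decay rate $\gamma$, Markovian pure dephasing rate $\gamma^*$ and linewidth $\Gamma=\gamma+\gamma^*>0$. It couples at rate $g>0$ to one plasmonic mode, detuned from it by $\Delta$. The plasmon linewidth $\kappa_a=\kappa_o+\kappa_r$ has an Ohmic part $\kappa_o>0$ and a radiative part $\kappa_r$. The plasmon also couples to a linear, time-invariant photonic environment, initially empty. We use the rotating-wave approximation and neglect direct QE-cavity coupling, as in the LDOS theory of Ref. [5].

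Put $\lambda=\Gamma/2$ and $k=\kappa_a/2$. Between quantum jumps, the amplitudes of an initially excited QE and of the plasmon obey

$$
\dot f=-\lambda f-iga,\qquad
\dot a=-(k+i\Delta)a-igf-\int_0^t y(t-\tau)a(\tau)\,d\tau , \tag{1}
$$

with $f(0)=1$ and $a(0)=0$. The kernel is $y(t)=\int e^{-i\omega t}d\mu(\omega)$, where the spectral density $\mu$ is an arbitrary positive measure of finite mass $G^2$. The Laplace transforms are

$$
\hat f=\frac ZN,\qquad \hat a=-\frac{ig}N,\qquad Z=s+k+i\Delta+Y(s),\qquad N=(s+\lambda)Z+g^2, \tag{2}
$$

where $Y(s)=\int d\mu(\omega)/(s+i\omega)$.

This description covers every passive cavity network, reciprocal or not. If its modes obey $\dot{\mathbf c}=-M\mathbf c-i\mathbf v a$ with $M+M^\dagger\ge0$, then $Y=\mathbf v^\dagger(s+M)^{-1}\mathbf v$ has nonnegative real part for $\operatorname{Re}s>0$. The Herglotz representation then supplies $\mu$, with $G^2=|\mathbf v|^2$.

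For example, the CEP cavity of Ref. [5] has two modes of linewidth $\kappa_c=2\nu$, each coupled to the plasmon at rate $g_1$, and a mirror with round-trip phase $\phi$. When it is tuned to the QE,

$$
Y(s)=G^2\left[\frac1{s+\nu}-\frac{\nu e^{i\phi}}{(s+\nu)^2}\right],\qquad G^2=2g_1^2 . \tag{3}
$$

Removing the mirror removes the second term.

Let $\langle u,v\rangle=\int_0^\infty\bar uv\,dt$. We define the **effective outcoupling rate** $R\ge0$ so that the probability delivered to the environment under Eq. (1) is $R\|a\|^2$. Probability balance for the whole system and for the QE gives

$$
\Gamma\|f\|^2+(\kappa_a+R)\|a\|^2=1,\qquad (\kappa_a+R)\|a\|^2=2g\operatorname{Re}\langle f,ia\rangle . \tag{4}
$$

A dephasing jump has probability $\gamma^*\|f\|^2$ and returns the system to its initial state. Summing over these restarts gives the exact quantum yield

$$
\eta=\frac{(\kappa_r+R)\|a\|^2}{1-\gamma^*\|f\|^2}
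=\frac{\kappa_r+R}{\kappa_a+R+\gamma\|f\|^2/\|a\|^2}. \tag{5}
$$

Everything that enters the environment is counted as light, so our upper bounds remain valid for absorbing cavities. Emission that bypasses the antenna is included in $\gamma$ and is not counted.

## III. Local density of states and output of the CEP cavity

The LDOS seen by the QE is proportional to $J(\omega)=g^2\operatorname{Re}[1/Z(-i\omega)]$. Therefore

$$
J\le\frac{g^2}{k+\operatorname{Re}Y}\le J_{\max}=\frac{g^2}{k}. \tag{6}
$$

The last value is the peak of the bare antenna, a familiar ceiling for ordinary hybrids [12]. It is reached exactly when $\operatorname{Re}Y=\operatorname{Im}Z=0$.

At $s=i\nu\tan\theta$, Eq. (3) gives $\operatorname{Re}Y=(G^2/\nu)\cos^2\theta\,[1-\cos(\phi-2\theta)]$. For $0<\phi<\pi$ this vanishes at $\theta=\phi/2$, where $Y=-iG^2\sin\phi/\kappa_c$. The CEP cavity thus reaches $J_{\max}$ if

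$$
G^2\sin\phi=\kappa_c\left[\Delta+\nu\tan(\phi/2)\right]. \tag{7}
$$

Now take $\Delta>0$ and a narrow cavity, $\kappa_c\to0$ at fixed $G^2/\kappa_c$. Put $\delta=\Delta/k$ and $c=G^2/\nu k$. Without the mirror, $Z/k$ traces a circle as the frequency crosses the cavity line, and a diameter of this circle joins $1+i\delta$ to $1+c+i\delta$. Inverting the circle gives the peak value $J/J_{\max}=(1+c)/(1+c+\delta^2)$. Equation (7) becomes $c=2\delta/\sin\phi$, so the enhancement due to the CEP is

$$
\frac{J_{\rm CEP}}{J_{\rm no\ mirror}}=1+\frac{\delta^2}{1+2\delta/\sin\phi}. \tag{8}
$$

At $\phi=\pi/2$ this equals $(1+\delta)^2/(1+2\delta)$, which exceeds $\Delta/\kappa_a$. The enhancement therefore grows without bound within the model. The factor of eight in Ref. [5] reflects its parameters: a detuning of 1 eV and a visible plasmon with quality factor 18 give $\Delta/\kappa_a\approx8$. This peak does not improve the yield, because $\operatorname{Re}Y=0$ means that no power enters the waveguide.

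The near-unity yield of Ref. [5] is found at another zero of $\operatorname{Re}Y$. In that model the modes obey

$$
\dot c_{ccw}=-\nu c_{ccw}-ig_1a,\qquad \dot c_{cw}=-\nu c_{cw}-\kappa_ce^{i\phi}c_{ccw}-ig_1a .
$$

These equations remove probability at the rate $\kappa_c|c_{cw}+e^{i\phi}c_{ccw}|^2$, as usual for a cascaded system [13]. Reference [5] instead uses $\kappa_c(|c_{cw}|^2+|c_{ccw}|^2)$ as the radiated power.

For $\phi=0$ and resonant driving, the steady state has $c_{cw}=-c_{ccw}=ig_1a/\nu$. The true waveguide output is then zero. The incoherent sum equals $8g_1^2|a|^2/\kappa_c$ and grows with the cavity quality factor, which produces the apparent near-unity yield. The direct QE-cavity coupling of Ref. [5] drives both modes equally and leaves this cancellation intact. The attainable yield must therefore be determined afresh.

## IV. Quantum-yield limit in an arbitrary environment

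Our main result, proved in Appendices A and B, is that **for every $g$, every $\Delta$ and every passive environment of total coupling $G$,**

$$
\boxed{\;R\le R_*=4G^2\left(\frac1\Gamma+\frac1{\kappa_a}\right).\;} \tag{9}
$$

The right side resembles a golden-rule rate, but no weak-coupling assumption is made. The environment may create dressed resonances far narrower than $\Gamma$, as in Sec. III, and other modes may be tuned to drain them. Equation (9) shows that no such arrangement exceeds $R_*$.

The second identity in Eq. (4) gives $\|f\|/\|a\|\ge(\kappa_a+R)/2g$. Equation (5) then yields

$$
\eta\le\max_{0\le R\le R_*}\frac{\kappa_r+R}{(\kappa_a+R)\left[1+\gamma(\kappa_a+R)/4g^2\right]}
\le1-\frac{\kappa_o}{\kappa_a+R_*}. \tag{10}
$$

If the total outcoupling rate $\kappa_r+R$ is left unrestricted, the maximum is the bound of Ref. [10], $1-2/[1+\sqrt{1+4g^2/\kappa_o\gamma}\,]$. Equation (10) is strictly stronger whenever $\kappa_r+R_*<\kappa_o\sqrt{1+4g^2/\kappa_o\gamma}$. In particular, it stays below one as $\gamma\to0$ or $g\to\infty$.

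The limit extends to the weak monochromatic driving used in Refs. [2,5]. Let $f_0$ and $a_0$ be the coherent steady-state amplitudes. The drive supplies excitations at a rate of at most $\Gamma|f_0|^2+2g|f_0a_0|$. To lowest order in the drive, dephasing feeds the undriven problem at the rate $\gamma^*|f_0|^2$, and each such excitation has yield $\eta$. The loss rate is thus $\kappa_o|a_0|^2+\ell\Gamma|f_0|^2$, with $\ell=[\gamma+\gamma^*(1-\eta)]/\Gamma$. Minimizing the ratio of loss to supply over $|a_0/f_0|$ gives, at every laser frequency,

$$
1-\eta_{\rm drive}\ge\frac{2\ell}{1+\sqrt{1+4g^2\ell/\kappa_o\Gamma}},\qquad
\ell\ge\frac{\kappa_o}{\kappa_a+R_*}. \tag{11}
$$

The first bound increases with $\ell$, so the second may be substituted into it.

## V. Optimal quantum yield with a detuned antenna

Consider one cavity mode tuned to the QE, so that $Y=G^2/(s+\nu)$. Appendix C gives the exact rate

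$$
R=\frac{2\nu G^2}{\nu^2+m_2},\qquad
m_2=\frac{Hd_0+\Delta^2(\lambda+\nu)\lambda\nu d_2}{Hd_2+\Delta^2(\lambda+\nu)k}, \tag{12}
$$

where

$$
d_2=\lambda+\nu+k,\quad d_1=\lambda\nu+k(\lambda+\nu)+g^2+G^2,\quad d_0=\lambda\nu k+g^2\nu+G^2\lambda,\quad H=d_1d_2-d_0 .
$$

Two limits show that Eq. (9) is tight. First set $\Delta=0$, let $g,G\to0$, and then let $\nu\to0$. This gives $R/R_*\to1$, so the coefficient of $G^2$ cannot be lowered for any $\Gamma$ and $\kappa_a$.

Second, keep $g$ and $G$ arbitrary and let $\Delta\to\infty$. Then $R\to2G^2k/[(\lambda+\nu)(\lambda+k)]$, after which we let $\nu\to0$. Define

$$
C=\frac{4G^2}{\kappa_a\Gamma},\qquad \varepsilon=\frac{\Gamma}{\kappa_a}.
$$

The supremum over all detunings and environments then satisfies

$$
\frac{C}{1+\varepsilon}\le\sup\frac R{\kappa_a}\le C(1+\varepsilon). \tag{13}
$$

For a purely dephasing-broadened QE ($\gamma=0$) and $\varepsilon\to0$, this solves the design problem:

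$$
\inf(1-\eta)=\frac{\kappa_o}{\kappa_a}\,\frac1{1+C}. \tag{14}
$$

The cooperativity $C$ combines the plasmon-photon coupling with the linewidth of the emitter. It does not involve $g$.

Detuning is also necessary. For any $x>0$, define

$$
z=|k+i\Delta|+x+\frac{G^2}x,\qquad w=z+\frac{(x+\lambda)z+g^2}{2\sqrt{\lambda x}} .
$$

Appendix D shows that every passive environment obeys

$$
\kappa_a+R\le\frac{2w^2}{2w+g^2/\lambda}. \tag{15}
$$

A suitable choice of $x$ gives the simpler form

$$
\kappa_a+R\le k'\left(2+\sqrt{2+G^2/k'\lambda}\right),\qquad
k'=|k+i\Delta|+\lambda+\frac{g^2+G^2}{|k+i\Delta|}. \tag{16}
$$

Take the broad-plasmon limit $\kappa_a\to\infty$ with $\Gamma$, $C$ and $g^2/\kappa_a$ fixed. For a resonant antenna $k'/k\to1$, so

$$
\frac R{\kappa_a}\le\frac12\sqrt{C+2}\qquad(\Delta=0). \tag{17}
$$

This is sharp at large $C$. In the same limit, Eq. (12) with $\nu=\lambda\sqrt C$ and $g^2/\kappa_a\to0$ gives $R/\kappa_a=C/(1+2\sqrt C)$.

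Relative to the bare antenna, the least possible absorption is therefore asymptotically $2/\sqrt C$ on resonance and $1/C$ with detuning. No exceptional point or other passive structure closes this gap. Equation (16) also shows that the $1/C$ law requires a detuning of at least order $C\kappa_a$.

## VI. A realistic example

We evaluate the formulas with rounded parameters from Ref. [5]: $\kappa_o=200$ meV, $\kappa_r=2$ meV and $\Gamma=15$ meV.

For $g=20$ meV and $|g_1|=15$ meV, that work reports a driven yield of 0.992. It treats the 15 meV width as population decay, for which $\ell=1$ and Eq. (11) gives $\eta_{\rm drive}\le0.11$. If the width is instead pure dephasing, then $R_*\approx129$ meV, $\eta\le0.40$ and $\eta_{\rm drive}\le0.44$.

For the stronger couplings $g=|g_1|=30$ meV considered there, an initially excited QE with pure dephasing has the following yields.

| Structure | Equation | $\eta$ |
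|---|---|---|
| Bare antenna | (5) | $0.01$ |
| Resonant antenna, any environment | (15), with $x=30$ meV | $\le0.51$ |
| One cavity, $\Delta=1$ eV, $\kappa_c=5$ meV | (12) | $0.58$ |
| Any detuning, any environment | (10) | $\le0.73$ |

The last three rows have the same total coupling $G$. A single cavity with a quality factor of a few hundred thus outperforms every resonant design. The cost is a slower emission rate, which we estimate as $g^2(\kappa_a+R)/\Delta^2\approx0.4$ meV. The advantage requires $\gamma$ to be well below this value.

Equation (10) also gives a design requirement. With these linewidths, $\eta\ge0.9$ is impossible unless $G\ge79$ meV.

## VII. Conclusion and outlook

We have proved a sharp limit on the rate at which any passive photonic environment can extract energy from a plasmon fed by a broadened emitter. For a broad plasmon and a dephasing-broadened emitter, the limit fixes the optimal quantum yield, and a detuned antenna with one cavity approaches it. Resonant antennas obey a separate, quadratically weaker law. A CEP can enhance the monochromatic LDOS well beyond eightfold, but it cannot overcome either limit.

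We have not determined the exact optimum at finite $\gamma$, and at finite $\Gamma/\kappa_a$ the optimal rate is fixed only within the factor $(1+\Gamma/\kappa_a)^2$. Direct emitter-cavity coupling [9], phonon sidebands and time-dependent environments lie outside the model and are natural next steps.

## Appendix A: Projection onto two exponentials

We project the exact dynamics onto a two-dimensional space of decaying exponentials, chosen so that both initial conditions are preserved. Such projections are standard in $H^2$ model reduction [14]. The existence argument follows the use of the Borsuk-Ulam theorem by Fisher and Micchelli [15].

Let $B(s)=\prod_j(s-s_j)/(s+\bar s_j)$ have at most two factors, with $x_j=\operatorname{Re}s_j>0$. Let $\mathcal K\subset L^2(0,\infty)$ be the span of the functions $e^{-\bar s_jt}$, including $te^{-\bar s_1t}$ for a double zero. Let $P$ be the orthogonal projection onto $\mathcal K$.

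The function $\xi\in\mathcal K$ with $\hat\xi=1-B$ satisfies $\langle\xi,\chi\rangle=\chi(0)$ for all $\chi\in\mathcal K$, as one checks on the spanning functions. Define $T$ on $\mathcal K$ by $T^\dagger=-d/dt$. Its eigenvalues are the $s_j$, and

$$
T+T^\dagger=\xi\xi^\dagger,\qquad Ph=\hat h(T)\,\xi\quad(h\in L^2). \tag{A1}
$$

The first identity is integration by parts. For the second, write $\chi(t)=\langle\xi,e^{-T^\dagger t}\chi\rangle$, which gives $\langle\chi,h\rangle=\langle\chi,\hat h(T)\xi\rangle$.

We claim that $B$ can be chosen so that

$$
\langle\xi,f\rangle=1,\qquad\langle\xi,a\rangle=0. \tag{A2}
$$

By probability balance, $\hat f$ and $\hat a$ belong to the Hardy space $H^2$ of the right half-plane. So does $1/Z$, which describes an initially excited plasmon without the QE. Hence $\hat a=-ig\hat f/Z$ and $\hat f_1=\hat f-1/(s+\lambda)=-ig\hat a/(s+\lambda)$ belong to $H^1$, and their integrals along $s=i\omega$ vanish. The Parseval and Poisson formulas give

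$$
\langle\xi,a\rangle=-\int\bar B\,\hat a\,\frac{d\omega}{2\pi},\qquad
1-\langle\xi,f\rangle=\int\bar B\left[\hat f_1+\frac{2\lambda}{\lambda^2+\omega^2}\right]\frac{d\omega}{2\pi}. \tag{A3}
$$

We therefore need a $B$ orthogonal to two given integrable functions. A constant phase factor in $B$ does not affect this condition.

Map the half-plane to the unit disk, and let $\mathbf u$ be a unit vector in $\mathbb C^3$. By the Carathéodory-Fejér theorem, there is a unique analytic function of least supremum norm whose first three Taylor coefficients are $\mathbf u$. It has the form $\rho(\mathbf u)B_{\mathbf u}$, where $\rho>0$ and $B_{\mathbf u}$ is a Blaschke product of degree at most two, including a constant phase.

The function $\rho$ is a norm on $\mathbb C^3$, hence continuous. Uniqueness and weak-* compactness then show that $\mathbf u\mapsto B_{\mathbf u}$ is odd and weak-* continuous. The two integrals in Eq. (A3) thus define an odd continuous map $S^5\to\mathbb R^4$. By the Borsuk-Ulam theorem this map has a zero, which proves Eq. (A2).

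Put $F=Pf$, $A=Pa$ and $b=Y(T)A$. Equations (2) and (A1) give

$$
(T+\lambda)F+igA=\xi,\qquad (T+k+i\Delta)A+igF+b=0 .
$$

By Eq. (A2), $TF=\xi-T^\dagger F$ and $TA=-T^\dagger A$. Therefore

$$
T^\dagger F=\lambda F+igA,\qquad T^\dagger A=(k+i\Delta)A+igF+b. \tag{A4}
$$

If $A$ vanished, the second equation would force $F=0$, contradicting $\langle\xi,F\rangle=1$. Thus $\dim\mathcal K=2$, the pair $(F,A)$ is a basis, and $(\xi,A)$ is an orthogonal basis.

## Appendix B: Derivation of the outcoupling bound

Define $\alpha=\operatorname{Re}\langle A,b\rangle/\|A\|^2$. Pair Eqs. (A4) with $F$ and $A$ respectively, and add twice the real parts. The terms containing $g$ cancel, leaving

$$
1=2\lambda\|F\|^2+2(k+\alpha)\|A\|^2 . \tag{B1}
$$

Projection does not increase norms, so comparison with Eq. (4) gives $R\le2\alpha$. It remains to prove that $\alpha\le G^2(1/\lambda+1/k)$.

*Consequences of passivity.* Put $c_\omega=(T+i\omega)^{-1}A$, so that $b=\int c_\omega\,d\mu$. Equation (A1) gives $2\operatorname{Re}\langle A,c_\omega\rangle=|\langle\xi,c_\omega\rangle|^2$. Integrating, and then applying the Cauchy-Schwarz inequality, we find

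$$
2\alpha\|A\|^2=\int|\langle\xi,c_\omega\rangle|^2d\mu,\qquad
|\langle\xi,b\rangle|^2\le2G^2\alpha\|A\|^2 . \tag{B2}
$$

Equation (A1) also gives

$$
\frac{|\langle\xi,c_\omega\rangle|^2}{\|A\|^2}\le\|(T^\dagger-i\omega)^{-1}\xi\|^2
=2\operatorname{Re}\operatorname{tr}(T+i\omega)^{-1}\le\frac2{x_1}+\frac2{x_2}.
$$

Hence

$$
\alpha\le G^2\left(\frac1{x_1}+\frac1{x_2}\right). \tag{B3}
$$

If $\alpha\le G^2/\lambda$, the proof is complete. We therefore assume $G^2<\alpha\lambda$, in which case Eq. (B2) gives

$$
|\langle\xi,b\rangle|\le\alpha\sqrt{2\lambda}\,\|A\| . \tag{B4}
$$

We now show that the projected decay rates cannot be too small. Order them as $x_1\le x_2$ and put $X=x_1+x_2$. The trace of Eq. (A1) gives $\|\xi\|^2=2X$.

*The sum of the rates.* In the orthogonal basis $(\xi,A)$,

$$
b=\beta A+\frac{\langle\xi,b\rangle}{2X}\,\xi,\qquad
F=\frac{\xi}{2X}+\frac{\langle A,F\rangle}{\|A\|^2}A,\qquad \operatorname{Re}\beta=\alpha .
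$$

Eliminate $\xi$ and read off the trace of $T^\dagger$ from Eq. (A4) in the basis $(F,A)$. Its real part is

$$
X=\lambda+k+\alpha-\operatorname{Re}\frac{\langle\xi,b\rangle\langle A,F\rangle}{\|A\|^2}
\ge\lambda+k+\alpha\left(1-\sqrt{2\lambda}\,\|F\|\right)\ge\lambda+k . \tag{B5}
$$

The two inequalities follow from Eqs. (B4) and (B1).

*The smaller rate.* Let $T\varphi=s_1\varphi$ with $\|\varphi\|=1$, and put $p=\langle\varphi,F\rangle$ and $q=\langle\varphi,A\rangle$. Equation (A1) gives $|\langle\varphi,\xi\rangle|^2=2x_1$. Expanding $\varphi$ in the basis $(\xi,A)$ then gives $|q|^2=\|A\|^2x_2/X>0$. Pairing Eq. (A4) with $\varphi$ yields

$$
\bar s_1p=\lambda p+igq,\qquad
\bar s_1q=(k+i\Delta+\beta)q+igp+r,\qquad r=\frac{\langle\xi,b\rangle\langle\varphi,\xi\rangle}{2X}.
$$

By Eqs. (B4) and (B5),

$$
|r|\le\alpha|q|\sqrt{\frac{\lambda x_1}{Xx_2}}\le\alpha|q| .
$$

Multiply the two equations by $\bar p$ and $\bar q$, add them, and take the real part. This gives $x_1(|p|^2+|q|^2)\ge\lambda|p|^2+k|q|^2$. Hence $x_1\ge m$, where $m=\min(\lambda,k)$.

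The function $1/x+1/(X-x)$ decreases on $(0,X/2]$. Together with Eq. (B5), this gives

$$
\frac1{x_1}+\frac1{x_2}\le\frac1m+\frac1{X-m}\le\frac1\lambda+\frac1k .
$$

Substitution in Eq. (B3) proves Eq. (9). ∎

## Appendix C: Derivation of the single-cavity rate

For $Y=G^2/(s+\nu)$, put

$$
D(s)=(s+\nu)N(s)=s^3+d_2s^2+d_1s+d_0+i\Delta(s+\lambda)(s+\nu).
$$

All three modes are damped, so the zeros of $D$ lie in the open left half-plane. The plasmon and cavity amplitudes are $\hat a=-ig(s+\nu)/D$ and $\hat c=-gG/D$.

Let $m_j$ be the moments of the probability density proportional to $|D(i\omega)|^{-2}$. Parseval's formula gives $R=2\nu\|c\|^2/\|a\|^2=2\nu G^2/(\nu^2+m_2)$.

Closing the contour in the right half-plane shows that $\int\omega^j\,d\omega/D(i\omega)=0$ for $j=0,1$. The real and imaginary parts for $j=0$, and the real part for $j=1$, read

$$
d_0=d_2m_2+\Delta(\lambda+\nu)m_1,\qquad
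m_3=d_1m_1+\Delta(\lambda\nu-m_2),\qquad
d_0m_1=d_2m_3+\Delta(\lambda+\nu)m_2 .
$$

The last two equations give $Hm_1=\Delta(km_2-\lambda\nu d_2)$. Inserting this into the first gives Eq. (12). ∎

## Appendix D: Derivation of the detuning-dependent bound

Put $\zeta=(\kappa_a+R)/2$, and let $w_0$ be the positive root of $w_0^2-2\zeta w_0-\zeta g^2/\lambda=0$. For $h=gf-iw_0a$, Eq. (4) gives

$$
\|h\|^2=\frac{g^2}{2\lambda}+\left(w_0^2-2\zeta w_0-\frac{\zeta g^2}\lambda\right)\|a\|^2=\frac{g^2}{2\lambda}.
$$

By Eq. (2), $\hat h=g(Z-w_0)/N$. The Cauchy-Schwarz inequality $|\hat h(x)|^2\le\|h\|^2/2x$ then implies

$$
w_0\le|Z(x)|+\frac{|N(x)|}{2\sqrt{\lambda x}}\le w,
$$

where we used $|Y(x)|\le G^2/x$. Since $\zeta=w_0^2/(2w_0+g^2/\lambda)$ increases with $w_0$, Eq. (15) follows.

To obtain Eq. (16), put $C'=G^2/k'\lambda$, $E=g^2/k'\lambda$ and $S=1+C'+E$, and choose $x=\lambda S$. Then $|k+i\Delta|+x\le k'$, so $z\le k'(1+C'/S)\le2k'$. Using $C'\le S-1$, we also have

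$$
\frac{(x+\lambda)z+g^2}{2\sqrt{\lambda x}}\le k'\left(\sqrt S+\frac{C'}{2S^{3/2}}\right)\le k'\sqrt{S+1}.
$$

Thus $w\le k'W$, with $W=2+\sqrt{C'+2+E}$, and

$$
\frac{k'}\zeta\ge\frac{2W+E}{W^2}=1-\frac2W+\frac{2-C'}{W^2}.
$$

The last expression increases for $W>2$. It is therefore smallest at $E=0$, where it equals $2/(2+\sqrt{C'+2})$. This proves Eq. (16). ∎
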